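\documentclass[twocolumn,prd,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\gagg}{g_{a\gamma\gamma}}
\newcommand{\epar}{E_\parallel}
\newcommand{\kesc}{k_{\rm esc}}
\newcommand{\dens}{\,{\rm GeV\,cm^{-3}}}
\newcommand{\eV}{\,{\rm eV}}

\begin{document}

\title{Self-Absorbed Axion Clouds around Neutron Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pair discharges above the polar caps of a pulsar populate the gravitationally bound states of a light axion, and the resulting cloud has been predicted to reach $10^{22}\dens$ or more. What ends its growth has remained open, with existing calculations cut off by hand at the onset of backreaction. Here we show that a discharge which responds passively to the axion field reabsorbs the cloud, and that this limits the density independently of the axion-photon coupling. We derive three ceilings. The first holds for any geometry and coupling. The second holds for any plane-parallel discharge, and limits the density, averaged over an octave of axion mass, to $1.8\,E_0^2$, where $E_0$ is the unscreened electric field. The third applies to heavy axions in three dimensions, for any production model. An exactly solvable discharge attains $E_0^2$. For young pulsars $E_0^2\sim10^{16}$--$10^{18}\dens$, three to six orders of magnitude below the previous cutoff at its fiducial parameters. We estimate that the radio line of the cloud survives for $m_a\gtrsim10^{-6}\eV$ and is dimmed at lower masses, while the burst expected at pulsar death loses most of its energy supply.
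\end{abstract}

\maketitle

\section{Introduction}

Axions, first proposed to explain the absence of strong CP violation~\cite{PQ,Weinberg,Wilczek}, are sourced by $\vec E\cdot\vec B$. This quantity is exceptionally large in the polar caps of pulsars, where vacuum gaps repeatedly open and are screened by $e^\pm$ cascades~\cite{Timokhin,Philippov}. The discharges therefore radiate axions~\cite{Prabhu,Noordhuis22}. Noordhuis, Prabhu, Weniger and Witte~\cite{Clouds} observed that for $10^{-9}\eV\lesssim m_a\lesssim10^{-4}\eV$ many of these axions are too slow to escape. They found a cloud with a surface density of $10^{22}\dens$ or more, which emits a narrow radio line and releases a burst when the pulsar dies. Later work has treated pulsar nulling~\cite{Nulling}, analytic forecasts for the line~\cite{DSA}, and energy transfer in strongly inhomogeneous plasma~\cite{Corelli}; see Ref.~\cite{White} for a recent review.

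These predictions depend on what stops the growth. Refs.~\cite{Clouds,Nulling} balance production against two losses that operate while the gap is open, namely curvature radiation and direct photon emission. The resulting density is so high that Ref.~\cite{Clouds} almost always halts the growth by hand, at the density $\rho_{\rm br}$ where backreaction should begin. Resonant conversion inside the gap is set aside there as too brief to matter. It is also discussed in the Supplemental Material of Ref.~\cite{Nulling}, but enters neither saturation density. Production, however, occurs in the same volume, during the same brief interval, and at the same order in the coupling.

In this article we derive the saturation of the cloud by treating emission and absorption together. We show that energy conservation ties the two by a form of Kirchhoff's law, although the discharge is far from thermal equilibrium. For heavy axions, the reabsorption exceeds the gap loss used previously by a factor that grows as $m_a^3V$, with $V$ the gap volume. The cloud then saturates at or below a density of order $E_0^2$, the square of the unscreened field. Our main physical assumption is that the plasma responds passively to the axion; Sec.~\ref{sec:unc} explains how this could fail.

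Saturation by reabsorption is not itself a new idea. Van Tilburg~\cite{Basins} showed that stellar basins saturate at a thermal occupation number, and a footnote in Ref.~\cite{Clouds} remarks that absorption must eventually bring the cloud to an equilibrium. Reabsorption of bound supernova axions by nuclear matter is studied in Ref.~\cite{Kalita}. What we add is the equilibrium for a driven, time-dependent discharge, which has no temperature.

Sec.~\ref{sec:clouds} sets up the problem, derives the ceilings and the exact solution, and evaluates them for the stars of Ref.~\cite{Clouds}. Secs.~\ref{sec:radio} and~\ref{sec:sens} estimate the consequences for radio signals and discuss the assumptions. We conclude in Sec.~\ref{sec:concl}.

\section{Axion clouds}\label{sec:clouds}

We use Heaviside-Lorentz units with $\hbar=c=1$. The star has radius $R$, angular velocity $\Omega$ and polar field $B_0$, and we write $\beta\equiv\gagg B_0$. The metric is static, with lapse $\alpha$ and surface value $\alpha_s=(1-2GM/R)^{1/2}$. At the surface an axion is bound if its locally measured momentum and energy satisfy
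\begin{equation}
k<\kesc=m_a\sqrt{\alpha_s^{-2}-1}\,,\qquad m_a\le\omega<m_a/\alpha_s\,.
\end{equation}
As in Ref.~\cite{Clouds}, we take $M=M_\odot$ and $R=10\,$km, so that $\alpha_s^2=0.705$, and we neglect the change of the potential across the gap. The gap has height $h$, radius $r_{\rm pc}=R\sqrt{\Omega R}$, volume $V=\pi r_{\rm pc}^2h$ and cycle time $T$.

\subsection{General evolution}

Let $\vec E$ and $\vec b$ be the discharge fields on top of the stellar field $\vec B$, and let $j$ be the plasma current along $\vec B$. We drop the terms involving the corotation electric field, which are suppressed by $\Omega R$, and those quadratic in the small fields. Static observers then find
\begin{align}
\partial_t\vec E&=\nabla\times(\alpha\vec b)-\alpha j\hat B-\alpha\gagg\Pi\vec B\,,\nonumber\\
\partial_t\vec b&=-\nabla\times(\alpha\vec E)\,,\nonumber\\
\partial_tj&=\alpha\,\omega_p^2\epar-\nu j\,,\label{eq:system}\\
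\partial_ta&=\alpha\Pi\,,\nonumber\\
\partial_t\Pi&=\nabla\cdot(\alpha\nabla a)-\alpha m_a^2a+\alpha\gagg\vec E\cdot\vec B\,.\nonumber
\end{align}
Here $\omega_p$ is the effective plasma frequency and $\nu\ge0$ is the rate at which particles leave. The third equation describes the linear stage of screening (see Ref.~\cite{Tolman}), in which new pairs add density but no net current. We make three assumptions.

\emph{(i) Passivity.} The functions $\omega_p(\vec x,t)$ and $\nu(\vec x,t)$ do not depend on the axion field. They are arbitrary apart from the condition $\nu+\partial_t\ln\omega_p\ge0$. This condition holds whenever $\partial_t\omega_p^2=S-\nu\omega_p^2$ with a pair source $S\ge0$.

\emph{(ii) Restart.} Each cycle begins with the old plasma gone and the gap in an unscreened state, with local energy density at most $E_0^2/2$. This is the starting point of the semi-analytic production model of Ref.~\cite{Noordhuis22}.

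\emph{(iii) Incoherence.} Successive discharges add with random phases. The same assumption underlies the constant production rate of Ref.~\cite{Clouds}.

The energy of a state $\psi=(\vec E,\vec b,j,a,\Pi)$ is $\|\psi\|^2/2$, where
\begin{equation}
\|\psi\|^2=\!\int\! dV\alpha\Big[E^2+b^2+\frac{j^2}{\omega_p^2}+\Pi^2+|\nabla a|^2+m_a^2a^2\Big].
\end{equation}
In its time derivative the gradient terms form a divergence and the two terms containing $\gagg$ cancel. This leaves
\begin{equation}\label{eq:passive}
\frac{d}{dt}\frac{\|\psi\|^2}{2}=-\int dV\alpha\,\frac{j^2}{\omega_p^2}\,(\nu+\partial_t\ln\omega_p)\le0\,.
\end{equation}
Ohmic losses in the star and outgoing radiation only strengthen the inequality.

At order $\gagg^2$ the cloud obeys a rate equation. The energy emitted into bound states in one cycle is~\cite{Noordhuis22}
\begin{equation}\label{eq:J}
J(m_a)=\frac{\beta^2}{2}\int_{k<\kesc}\frac{d^3k}{(2\pi)^3}\,|\tilde E(\omega_k,\vec k)|^2\,,
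\end{equation}
where $\tilde E$ is the spacetime Fourier transform of $\epar$ over the cycle. The cloud also induces a field $\delta\epar$ through the first line of Eq.~\ref{eq:system}. It thereby loses an energy per unit volume
\begin{equation}\label{eq:w}
w=-\beta\int_0^Tdt\,\dot a\,\delta\epar\,,
\end{equation}
which is of the same order in $\beta$. The mean energy per mode $\Theta$ on a given orbit therefore evolves as
\begin{equation}\label{eq:rate}
\dot\Theta=\epsilon-(\Gamma_{\rm gap}+\Gamma_{\rm res})\,\Theta\,.
\end{equation}
Here $\epsilon$ follows from Eq.~\ref{eq:J}, $\Gamma_{\rm gap}$ follows from Eq.~\ref{eq:w}, and $\Gamma_{\rm res}$ describes resonant conversion in the magnetosphere. For a steady discharge, a cloud that starts empty always has $\Theta\le\epsilon/\Gamma_{\rm gap}$. Both $\epsilon$ and $\Gamma_{\rm gap}$ are proportional to $\gagg^2$ and to the fraction of time that the orbit spends in the gap. Their ratio depends on neither.

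\subsection{Reabsorption in the gap}

\subsubsection{Arbitrary geometry}

Our first ceiling requires no expansion in the coupling. Let $U$ be the largest energy with which a single discharge starts, so that $U/\alpha_s\le E_0^2V/2$. We show that \emph{no bound mode ever holds a mean energy greater than $2U$.}

By assumption (ii), the $n$th restart acts as $\psi\to(1-Q_n)\psi+e_n$. Here $Q_n$ is the orthogonal projector onto the electromagnetic and plasma variables that are replaced, $Q_ne_n=e_n$, and $\|e_n\|^2\le2U$. Let $\psi_n(t)$ be the solution in which all the projections act but only $e_n$ is injected. The full solution is $\psi=\sum_n\psi_n$.

For any real numbers $z_n$, the sum $\sum_nz_n\psi_n$ is the solution with injections $z_ne_n$. Its squared norm cannot grow between restarts, by Eq.~\ref{eq:passive}. At a restart it grows by at most $z_n^2\|e_n\|^2$, since the retained and injected parts are orthogonal. Hence
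\begin{equation}
\Big\|\sum_nz_n\psi_n\Big\|^2\le2U\sum_nz_n^2\,.
\end{equation}
Now fix a vector $\phi$ and choose $z_n=(\phi,\psi_n)$. The Cauchy-Schwarz inequality gives $\sum z_n^2=(\phi,\sum z_n\psi_n)\le\|\phi\|(2U\sum z_n^2)^{1/2}$. By assumption (iii) the cross terms between different cycles average to zero, so
\begin{equation}\label{eq:bessel}
\big\langle(\phi,\psi)^2\big\rangle=\sum_n\big\langle(\phi,\psi_n)^2\big\rangle\le2U\|\phi\|^2\,,
\end{equation}
however many cycles have elapsed.

Let $\chi_i$ be the real bound modes of the free axion field, with frequencies $\omega_i$ at infinity and $\int dV\chi_i\chi_{i'}/\alpha=\delta_{ii'}$. Write the bound part of the field as $a=\sum q_i\chi_i$ and $\Pi=\sum p_i\chi_i/\alpha$. The variables $p_i$ and $\omega_iq_i$ are orthonormal coordinates for the energy norm. Eq.~\ref{eq:bessel} then gives $\langle p_i^2+\omega_i^2q_i^2\rangle/2\le2U$, as claimed.

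The values of $\Pi$, $\nabla a$ and $a$ at a point are linear in the same coordinates. Applying Eq.~\ref{eq:bessel} to each of them bounds the local energy density,
\begin{equation}
\rho(\vec x)\le U\sum_i\Big[\frac{\chi_i^2}{\alpha^2}+\frac{|\nabla\chi_i|^2+m_a^2\chi_i^2}{\omega_i^2}\Big].
\end{equation}
For $GMm_a\gg1$, which holds above $10^{-9}\eV$, the sum can be evaluated semiclassically. The two terms become equal and $\sum_i\chi_i^2/\alpha\to\kesc^3/6\pi^2$. At the surface we obtain
\begin{equation}\label{eq:I}
\boxed{\;\rho\le E_0^2\,\frac{V\kesc^3}{6\pi^2}\;}
\end{equation}
This ceiling is most useful for light axions. It weakens at large $m_a$ because it allows a whole discharge to be concentrated into one mode. We now remove the factor $V\kesc^3$ in two complementary settings.

\subsubsection{Plane-parallel discharges}

Suppose that the discharge depends only on the height $z$ and on time, as is appropriate for $h\ll r_{\rm pc}$. We allow any $\omega_p(z,t)$ and $\nu(z,t)$ consistent with (i), including sharp moving fronts. We show that, for any $m_1<m_2$, the density in the gap obeys
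\begin{equation}\label{eq:II}
\boxed{\;\int_{m_1}^{m_2}\rho\;d\ln m_a\le\frac{E_0^2}{\alpha_s^2}\,\ln\frac{m_2}{\alpha_sm_1}\;}
\end{equation}
In particular, \emph{its average over any octave in mass is at most $1.8\,E_0^2$.}

In this geometry $\vec b=0$, and in the local frame each height evolves separately:
\begin{equation}\label{eq:1d}
\dot E=-j-\beta\dot a\,,\qquad\dot j=\omega_p^2E-\nu j\,.
\end{equation}
Let $e(z,t)$ be the discharge field without axions, and define $F(z,\omega)=\int_0^Tdt\,e\,e^{i\omega t}$. For any real $\lambda$, the field $\lambda e+\delta E$ solves Eq.~\ref{eq:1d}, with initial energy density at most $\lambda^2E_0^2/2$. By passivity, the final energy is at most the initial energy plus the work done by the axion. The final energy is not negative, so
\begin{equation}
\tfrac12\lambda^2E_0^2-\lambda\beta\int_0^Tdt\,\dot a\,e+w\ge0\,.
\end{equation}
Minimizing over $\lambda$ gives $w\ge\beta^2(\int dt\,\dot a\,e)^2/2E_0^2$. An axion wave of energy density $\rho$ has $\dot a=\sqrt{2\rho}\cos(\omega t-kz+\delta)$, and averaging over $\delta$ yields
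\begin{equation}\label{eq:kirch}
\langle w\rangle\ge\frac{\beta^2\rho}{2E_0^2}\,|F(z,\omega)|^2\,.
\end{equation}
This is the Kirchhoff inequality of the gap: the amplitude $F$ that controls emission also sets a minimum for absorption.

Write $\rho=\int\rho_k\,dk/2\pi$, and let $\tilde F(k,\omega)$ be the spatial Fourier transform of $F$. Per unit area and per interval $dk/2\pi$, a cycle emits $\beta^2|\tilde F(k,\omega_k)|^2/2$. It absorbs at least $\beta^2\rho_k\int dz|F|^2/2E_0^2$. The momenta $\pm k$ are the upward and downward passes of the same orbits. The condition $\Theta\le\epsilon/\Gamma_{\rm gap}$ therefore gives
\begin{equation}\label{eq:rhok}
\rho\le E_0^2\int_{-\kesc}^{\kesc}\frac{dk}{2\pi}\,\frac{|\tilde F(k,\omega_k)|^2}{\int dz\,|F(z,\omega_k)|^2}\,.
\end{equation}
If the cycles differ, the numerator and denominator are averaged separately.

We integrate Eq.~\ref{eq:rhok} over $\ln m_a$ and change variable to $\omega$ at fixed $k$. Then $d\ln m_a=(\omega/m_a)^2d\ln\omega\le\alpha_s^{-2}d\ln\omega$, and $\omega$ lies between $m_1$ and $m_2/\alpha_s$. At fixed $\omega$, Parseval's theorem shows that the $k$ integral is at most one. This proves Eq.~\ref{eq:II}.

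Since $|\tilde F|^2\le h\int dz|F|^2$, Eq.~\ref{eq:rhok} also gives $\rho\le E_0^2h\kesc/\pi$ at every individual mass. For a spatially uniform discharge, Eq.~\ref{eq:kirch} gives $\rho\le E_0^2$ directly.

\subsubsection{Exponential pair loading}

The uniform problem can be solved exactly when the plasma frequency grows exponentially. Take $\nu=0$ and $\omega_p=\kappa x$, where $x=x_0e^{\kappa t}$ and $x_0\ll1$, and start from $E=E_0$ and $j=0$. We work in the limit $x_0\to0$ and extend the convergent time integrals to infinity. Eq.~\ref{eq:1d} becomes
\begin{equation}
\ddot E+\omega_p^2E=\beta m_a^2a\,.
\end{equation}
The homogeneous solutions that begin as $1$ and as $t$ are
\begin{equation}
u_1=J_0(x)\,,\qquad u_2=\frac{\pi}{2\kappa}Y_0(x)+c\,J_0(x)\,,
\end{equation}
where $c$ is a real constant. Define $F_i=\int_0^\infty dt\,u_ie^{im_at}$. The energy emitted per unit volume is $\beta^2E_0^2|F_1|^2/2$.

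With the Green's function $K(t,t')=u_2(t)u_1(t')-u_1(t)u_2(t')$, the induced field is
\begin{equation}
\delta E=-\beta\dot a(0)\,u_2(t)+\beta m_a^2\int_0^tdt'K(t,t')\,a(t')\,.
\end{equation}
The required phase averages are $\langle\dot a(t)\dot a(0)\rangle=\rho\cos m_at$ and $\langle\dot a(t)a(t')\rangle=-(\rho/m_a)\sin m_a(t-t')$. Inserting them in Eq.~\ref{eq:w} and using the antisymmetry of $K$, we find
\begin{equation}\label{eq:wF}
\langle w\rangle=\beta^2\rho\,\big[{\rm Re}\,F_2+m_a\,{\rm Im}(F_2F_1^*)\big]\,.
\end{equation}

Let $\hat u_i$ be the transforms over the whole time axis, defined by analytic continuation. Removing the part with $t<0$ gives $F_1=\hat u_1+i/m_a$ and $F_2=\hat u_2-1/m_a^2$. The $\hat u_i$ follow from the Mellin transforms~\cite{DLMF}
\begin{align}
M_J(s)&=\int_0^\infty\! dx\,x^{s-1}J_0=\frac{2^{s-1}\Gamma(s/2)}{\Gamma(1-s/2)}\,,\\
M_Y(s)&=\int_0^\infty\! dx\,x^{s-1}Y_0=-\cot\frac{\pi s}{2}\,M_J(s)\,,
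\end{align}
continued to $s=im_a/\kappa$, where $|M_J|=\kappa/m_a$. Thus
\begin{equation}
\hat u_1=\frac{x_0^{-s}M_J}{\kappa}\equiv\frac{e^{i\varphi}}{m_a}\,,\qquad
\hat u_2=\Big(c+\frac{i\pi}{2\kappa}\coth y\Big)\hat u_1\,,
\end{equation}
with $y=\pi m_a/2\kappa$. The terms ${\rm Re}\,\hat u_2$ cancel in Eq.~\ref{eq:wF}. Per cycle and per unit volume we are left with
\begin{align}
\text{emission}&=\frac{\beta^2E_0^2}{m_a^2}\,(1+\sin\varphi)\,,\\
\text{absorption}&=\frac{\beta^2\rho}{m_a^2}\,(y\coth y+\sin\varphi)\,.\label{eq:absexact}
\end{align}
The phase $\varphi$ contains $m_a$ times the delay before screening, and jitter in that delay averages $\sin\varphi$ to zero. The cloud then saturates at
\begin{equation}\label{eq:exact}
\boxed{\;\rho_{\rm sat}=E_0^2\,\frac{\tanh y}{y}\,,\qquad y=\frac{\pi m_a}{2\kappa}\;}
\end{equation}
Sudden screening, $y\to0$, attains the uniform bound $E_0^2$, so that bound is sharp. Eq.~\ref{eq:absexact} also shows that a brief crossing of the resonance does not remove the absorption, since $y\coth y\ge1$ for every $\kappa$.

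\subsubsection{Heavy axions in three dimensions}

For $m_ah\gg1$ and $m_ar_{\rm pc}\gg1$, absorption in the bulk of the gap can be computed locally. We now allow $\epar(\vec x,t)$ to be \emph{any} field, including the semi-analytic and simulated fields of Ref.~\cite{Noordhuis22}. Passivity is needed only for the response to the axion. Define the local spectrum
\begin{equation}
\Sigma(\omega)=\frac1V\int d^3x\,\Big|\int_0^Tdt\,\epar e^{i\omega t}\Big|^2\,,
\end{equation}
and a duration $\tau_E$ by $\int dt\,d^3x\,\epar^2=E_0^2V\tau_E$. Parseval's theorem gives $\int_0^\infty\Sigma\,d\omega=\pi E_0^2\tau_E$.

Consider an axion plane wave in a locally uniform plasma, with $\vec B$ along $\hat z$. Maxwell's equations relate the parallel field to the total parallel current by $\delta\epar=-i(\omega^2-k_z^2)(j+\beta\dot a)/[\omega(\omega^2-k^2)]$. With $j=i\omega_p^2\delta\epar/\omega$ this becomes
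\begin{equation}\label{eq:dress}
\delta\epar=-\frac{\beta\omega^2a}{\omega_r^2-\omega_p^2+i0}\,,\qquad\omega_r^2=\frac{m_a^2\omega^2}{\omega^2-k_z^2}\,,
\end{equation}
where $m_a\le\omega_r\le\omega$. The pole is the known resonance with the Langmuir-O mode~\cite{Millar,McDonald}.

If $\omega_r$ lies between the plasma frequencies of the open and screened phases, the gap passes through this pole twice per cycle. Each passage launches a free wave. By passivity, the work done by the axion over the cycle is a non-negative quadratic form. We assume that timing jitter randomizes the phase of the free wave relative to the axion, so that the cross terms between them average to zero. The mean absorbed energy is then at least the energy of that wave. We bound the absorbed fraction $\mathcal A=\langle w\rangle/\rho$ in two limits.

{\bf Slow passage:} Suppose that at each point at least one passage per cycle is slow enough for geometric optics, with $|\partial_t\ln\omega_p|\le\kappa\ll m_a$. It may occur during screening or while the plasma drains. By Eq.~\ref{eq:dress}, the absorbed power density is
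\begin{equation}\label{eq:LZ}
-\beta\langle\dot a\,\delta\epar\rangle=\frac\pi2\beta^2\rho\,\frac{\omega}{\omega_r}\,\delta(\omega_p-\omega_r)\,.
\end{equation}
We integrate over time and use $\omega/\omega_r^2\ge1/\omega\ge\alpha_s/m_a$ to obtain
\begin{equation}\label{eq:Aslow}
\mathcal A\ge\frac{\pi\alpha_s\beta^2}{2\kappa m_a}\,.
\end{equation}
For axions at rest the factor $\alpha_s$ is absent, and this reproduces the large-$y$ limit of Eq.~\ref{eq:absexact}.

{\bf Abrupt opening:} Suppose instead that the gap empties in a time much shorter than $1/m_a$. The induced fields vanish just before it opens. Afterwards they equal the vacuum response, Eq.~\ref{eq:dress} with $\omega_p=0$, plus a free wave that cancels this response initially. The free wave has frequencies $0$ and $\pm k$, all distinct from $\omega$, so jitter in the length of the open phase randomizes its relative phase. The vacuum response has $|\delta\epar|\ge\beta|a|$. The free wave therefore carries an energy density of at least $\beta^2\langle a^2\rangle/2=\beta^2\rho/2\omega^2$, and
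\begin{equation}\label{eq:Afast}
\mathcal A\ge\frac{\alpha_s^2\beta^2}{2m_a^2}\,,
\end{equation}
whatever passive screening follows.

Both limits hold for every bound momentum, so no knowledge of the orbits is needed. A cloud that starts empty cannot have lost more energy than it has received. Its density $\bar\rho$, averaged over the gap and over time, therefore obeys $\mathcal A_{\min}V\bar\rho\le J$, with $\mathcal A_{\min}$ the right-hand side of Eq.~\ref{eq:Aslow} or~\ref{eq:Afast}. We insert Eq.~\ref{eq:J} and integrate over masses for which the chosen limit applies. At fixed $\vec k$ we have $m_adm_a=\omega\,d\omega$, and hence $dm_a\le d\omega/\alpha_s$. Extending the $\vec k$ integral to all momenta turns it into $V\Sigma(\omega)$. For a slow passage the result is
\begin{equation}\label{eq:IIIa}
\boxed{\;\int\bar\rho\;d\ln m_a\le\frac{\kappa\tau_E}{\alpha_s^2}\,E_0^2\;}
\end{equation}
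and for an abrupt opening it is
\begin{equation}\label{eq:IIIb}
\boxed{\;\int_{m_1}^{m_2}\!\bar\rho\;d\ln m_a\le\frac{1}{\alpha_s^2}\int_{m_1}^{m_2/\alpha_s}\!\omega^2\Sigma\;d\ln\omega\;}
\end{equation}

To interpret Eq.~\ref{eq:IIIb}, note that integration by parts bounds $\omega|\int dt\,\epar e^{i\omega t}|$ by the total variation of $\epar$ in time. A field that switches on and then decays monotonically has $\omega^2\Sigma\le4E_0^2$, which limits the octave average to about $7E_0^2$. Oscillatory screening raises $\Sigma$ near its own frequencies, and Eq.~\ref{eq:IIIb} should then be used as it stands.

\subsection{Saturation density}

We write $B_{12}=B_0/10^{12}\,$G, $\Omega_{10}=\Omega/10\,{\rm s^{-1}}$ and $X=B_{12}\Omega_{10}$. The gap height in Eq.~(5) of Ref.~\cite{Nulling}, normalized to a Crab field of $8.5\times10^{12}\,$G, is $h\simeq250\,{\rm m}\,X^{-4/7}$. The maximal vacuum field $E_0=2\Omega B_0h$ then gives
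\begin{equation}\label{eq:E0}
E_0^2\simeq1.4\times10^{16}\,X^{6/7}\dens\,.
\end{equation}
This $E_0$ is about twice the value quoted in Ref.~\cite{Noordhuis22}, so it errs toward higher ceilings. Where a cascade rate is needed, we adopt the benchmarks $\kappa=10/h$ and $\tau_E=h$, together with $T=10h$ from Ref.~\cite{Nulling}.

For light axions, Eq.~\ref{eq:I} reads
\begin{equation}
\rho\le2\times10^{17}\,X^{2/7}\Omega_{10}\Big(\frac{m_a}{10^{-8}\eV}\Big)^3\dens\,.
\end{equation}
This has the same mass scaling as the estimates of Refs.~\cite{Clouds,Nulling} and a broadly similar size, but it is an upper bound.

The large change is for heavy axions. Those references find a saturation density that keeps rising as $m_a^3$. Their gap loss is $\beta^2a^2/4\pi m_a^2$ times a duty cycle, which corresponds to radiation from a single wavelength-sized patch. Eqs.~\ref{eq:Aslow} and~\ref{eq:Afast} instead act throughout the gap, and $m_a^3V\simeq3\times10^9$ for $m_a=10^{-6}\eV$ and $B_{12}=\Omega_{10}=1$.

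Table~\ref{tab:stars} gives the comparison for the stars of Ref.~\cite{Clouds}. At the fiducial parameters of that work, $E_0^2$ lies below $\rho_{\rm br}$ by factors of $10^3$ to $10^6$. With our benchmarks, Eq.~\ref{eq:IIIa} limits the integral of $\bar\rho$ over \emph{all} slowly crossed masses to $14E_0^2$. Even for the most energetic star in the table, $\bar\rho$ can then exceed $10^{22}\dens$ only on a set of masses of total width $\Delta\ln m_a\lesssim10^{-3}$.

\begin{table*}
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
NS & $h$ (m) & $\rho_{\rm br}$ of Ref.~\cite{Clouds} & $E_0^2$ & $\rho_{\rm sat}$, Eq.~\ref{eq:exact} & $t_{\rm sat}$ (yr) & $m_*$ (eV)\\ \hline\hline
1 & 18 & $1\times10^{21}$ & $7\times10^{17}$ & $5\times10^{16}$ & 0.04 & $3\times10^{-7}$\\ \hline
3 & 17 & $3\times10^{21}$ & $8\times10^{17}$ & $6\times10^{16}$ & 0.06 & $4\times10^{-7}$\\ \hline
4 & 130 & $1\times10^{22}$ & $4\times10^{16}$ & $4\times10^{14}$ & 2 & $8\times10^{-8}$\\ \hline
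5 & 14 & $9\times10^{20}$ & $1\times10^{18}$ & $9\times10^{16}$ & 0.02 & $4\times10^{-7}$\\ \hline
6 & 83 & $3\times10^{21}$ & $7\times10^{16}$ & $1\times10^{15}$ & 0.6 & $1\times10^{-7}$\\ \hline
7 & 46 & $1\times10^{21}$ & $2\times10^{17}$ & $5\times10^{15}$ & 0.1 & $1\times10^{-7}$\\ \hline
8 & 59 & $4\times10^{20}$ & $1\times10^{17}$ & $3\times10^{15}$ & 0.1 & $9\times10^{-8}$\\ \hline
9 & 260 & $2\times10^{22}$ & $1\times10^{16}$ & $6\times10^{13}$ & 7 & $5\times10^{-8}$\\ \hline
10 & 16 & $1\times10^{22}$ & $8\times10^{17}$ & $6\times10^{16}$ & 0.1 & $5\times10^{-7}$\\ \hline
\end{tabular}
\caption{The mock neutron stars of Ref.~\cite{Clouds} at birth, for $m_a=10^{-6}\eV$ and $\gagg=5\times10^{-13}\,{\rm GeV^{-1}}$. Densities are in ${\rm GeV\,cm^{-3}}$. The last three columns use $\kappa=10/h$ and $T=10h$. Star 2 is omitted because its field exceeds the Schwinger value.}
\label{tab:stars}
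\end{table*}

The same ceilings restrict backreaction. If $\rho\lesssim E_0^2$, the field induced in the open gap satisfies
\begin{equation}
\frac{\beta a_{\rm rms}}{E_0}\lesssim\frac{\beta}{m_a}\simeq10^{-5}B_{12}\,\frac{\gagg}{5\times10^{-13}\,{\rm GeV^{-1}}}\,\frac{10^{-6}\eV}{m_a}\,.
\end{equation}
A ten percent disturbance of the gap, of the kind needed for nulling~\cite{Nulling}, then requires $m_a\lesssim10\,\gagg B_0$.

\section{Radio Emission}\label{sec:radio}

We now follow the four phases identified in Ref.~\cite{Clouds}. The numbers in this section and in Secs.~\ref{sec:sens}\,A and~\ref{sec:sens}\,B are estimates, not bounds. They use $\mathcal A\simeq\pi\beta^2/2\kappa m_a$ and the spherical conversion surface of Ref.~\cite{Clouds}, which lies at $r_c\simeq5.4R\,X^{1/3}(10^{-6}\eV/m_a)^{2/3}$.

{\bf Growth:} The two caps cover a fraction $\Omega R/2$ of the surface. An orbit with radial period $T_r$ and radial speed $v_R$ at the surface crosses it twice per period. Averaging over orientations,
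\begin{equation}\label{eq:Ggap}
\Gamma_{\rm gap}\simeq\frac{\mathcal A}{T}\,\frac{\Omega Rh}{v_RT_r}\,.
\end{equation}
For the inner orbits we take $v_R=0.3$ and $T_r=0.5\,$ms. Linear growth then ends after a time $t_{\rm sat}=1/\Gamma_{\rm gap}$, or
\begin{multline}
t_{\rm sat}\simeq8\,{\rm yr}\;B_{12}^{-10/7}\Omega_{10}^{-3/7}\,\frac{\kappa T}{100}\\
\times\frac{m_a}{10^{-6}\eV}\Big(\frac{5\times10^{-13}\,{\rm GeV^{-1}}}{\gagg}\Big)^2\,.
\end{multline}
The coupling sets this time but not the final density. If $t_{\rm sat}$ exceeds the age of the star, reabsorption is unimportant and the linear growth of Ref.~\cite{Clouds} is recovered.

{\bf Saturation:} At $r\gg R$, orbits that reach the star have transverse momenta of order $R\kesc/r$ and radial momenta of order $\kesc(R/r)^{1/2}$. They fill a momentum volume proportional to $r^{-5/2}$. For emission that is smooth in momentum, the growing cloud has $\Theta\propto t/T_r\propto r^{-3/2}$, which reproduces the $r^{-4}$ profile of Ref.~\cite{Clouds}. After saturation $\Theta$ no longer depends on $T_r$, and the profile well inside $r_c$ flattens to $r^{-5/2}$.

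Orbits that reach $r_c$ feed the radio line. By Eq.~\ref{eq:rate}, the power per mode is
\begin{equation}\label{eq:line}
\Gamma_{\rm res}\Theta=\frac{\epsilon\,\Gamma_{\rm res}}{\Gamma_{\rm gap}+\Gamma_{\rm res}}\Big[1-e^{-(\Gamma_{\rm gap}+\Gamma_{\rm res})t}\Big]\,.
\end{equation}
Setting $\Gamma_{\rm gap}=0$ recovers the evolution described in Refs.~\cite{Clouds,DSA}. The conversion probability used there is $P=(\pi/3)\beta^2(R/r_c)^6r_c/(m_av_c)$, where $v_c\simeq v_R(R/r_c)^{1/2}$ is the speed at $r_c$. With $\Gamma_{\rm res}=2P/T_r$, we find
\begin{equation}
\frac{\Gamma_{\rm gap}}{\Gamma_{\rm res}}\simeq\frac{3\,\Omega h}{4\,\kappa T}\Big(\frac{r_c}{R}\Big)^{9/2}\equiv\Big(\frac{m_*}{m_a}\Big)^3\,,
\end{equation}
where
\begin{equation}
m_*\simeq5\times10^{-8}\eV\;B_{12}^{13/42}\,\Omega_{10}^{9/14}\Big(\frac{100}{\kappa T}\Big)^{1/3}.
\end{equation}
The saturated line is thus dimmed by a factor $1+(m_*/m_a)^3$, independent of the coupling. Orbits born in a cap return to it more often than Eq.~\ref{eq:Ggap} assumes, especially in nearly aligned rotators. This raises $m_*$, but only through a cube root.

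{\bf Spin-down:} At the fiducial parameters, $t_{\rm sat}$ remains below a few hundred years throughout the lives of the stars in Table~\ref{tab:stars}. The inner cloud therefore follows the declining gap field. It does not retain the axions produced while the star was young.

{\bf Transient Decay:} The reservoir available at death is set by the gap field at that time. For these stars Eq.~\ref{eq:E0} then gives $E_0^2\lesssim1.3\times10^{16}\dens$. At the fiducial parameters this is more than $3\times10^4$ times smaller than $\rho_{\rm br}$.

\section{Sensitivity}\label{sec:sens}

\subsection{Kinematic end-point}

Eq.~\ref{eq:line} grows at least as fast as $\gagg^2$, and reabsorption reduces it by at most the factor $1+(m_*/m_a)^3$. The smallest detectable coupling therefore rises by at most the square root of this factor. For the tabulated values of $m_*$, the loss is below $10\%$ at $m_a\ge10^{-6}\eV$. The projected reach to the QCD axion near $10^{-5}\eV$~\cite{Clouds} is unaffected. At $10^{-7}\eV$, the loss is up to a factor of $5$ to $11$ for the four most energetic stars.

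The line of a heavy axion survives because its orbits are drained at $r_c$ faster than the gap can reabsorb them. It measures the production rate and does not require a dense cloud.

\subsection{Transient decay}

The burst does require a dense cloud, since its peak flux is proportional to the density of the inner orbits. A reduction of that density by $10^4$ shortens the detection horizon by a factor of $10^2$, and lowers a Euclidean event rate by $10^6$. Transient forecasts based on clouds near $\rho_{\rm br}$ therefore do not hold for a passive discharge.

\subsection{Uncertainties in the magnetosphere}\label{sec:unc}

Assumption (i) omits plasma streaming, the nonlinear response of relativistic pairs early in screening~\cite{Tolman}, and any influence of the axion on the timing of the cascade. We have not proved our ceilings in the presence of these effects. One exact statement does survive them.

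Consider a uniform axion field in a statistically stationary, plane-parallel discharge with arbitrary plasma dynamics. Let $G(\tau)$ be the mean change of the gap-averaged $\epar$ at a time $\tau$ after a small uniform kick in $\epar$, per unit kick. Assume that $G$ is integrable and continuous at $\tau=0$, where it equals one. The axion enters only as the current $\beta\dot a$, so $\langle\delta\epar\rangle=-\beta\int_0^\infty d\tau\,G(\tau)\dot a(t-\tau)$. The local absorption rate is then $\Gamma(m_a)=\beta^2\int_0^\infty d\tau\,G(\tau)\cos m_a\tau$. Fourier inversion gives a sum rule of the familiar oscillator-strength type,
\begin{equation}\label{eq:sum}
\int_0^\infty dm_a\,\Gamma(m_a)=\frac{\pi}{2}\,\gagg^2B_0^2\,.
\end{equation}
Eq.~\ref{eq:LZ} exhausts this sum at $k=0$. Nonlinear dynamics can move absorption from one mass to another, but cannot change the total.

The redistribution can nevertheless matter. An idealized gap that discharges instantly whenever $\epar$ reaches $E_0$ has $\epar=(j_mt-\beta a)\bmod E_0$, where $j_m$ is the charging current. Averaged over the phase of the cycle, this field does not respond to $a$, and all of the weight in Eq.~\ref{eq:sum} is pushed to infinite frequency. Real cascades respond only after a photon flight time. We therefore expect such feedback to be weakest for $m_ah\gg1$, although we have not demonstrated this.

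If feedback made $\Gamma$ negative in some band, the cloud there would grow exponentially. Linear growth for much longer than $t_{\rm sat}$ requires the absorption to cancel accurately. Since $G$ is a property of the discharge alone, it could be measured in existing kinetic codes without adding an axion field.

Two further limitations should be noted. Eqs.~\ref{eq:II}, \ref{eq:IIIa} and~\ref{eq:IIIb} constrain integrals over mass, and so allow narrow peaks. Also, for a fully three-dimensional discharge that neither opens abruptly nor crosses the resonance slowly, only Eq.~\ref{eq:I} has been established.

\section{Conclusions}\label{sec:concl}

We have shown that a passive polar cap discharge reabsorbs the axion cloud it creates. No bound mode can hold more than twice the energy of one discharge, whatever the geometry or coupling. In plane-parallel discharges the density, averaged over an octave in mass, is at most $1.8E_0^2$. Related ceilings hold for heavy axions in three dimensions with an arbitrary source field. Exponential pair loading gives the closed form $\rho_{\rm sat}=E_0^2\tanh y/y$. These results replace the cutoff imposed in earlier work by a derived saturation, on a scale of $10^{16}$--$10^{18}\dens$ or below for young pulsars.

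The observable signatures are affected unequally. Those that rely on a large stored density, namely the terminal burst and backreaction on the gap, are strongly restricted. The steady radio line above about $10^{-6}\eV$ is essentially unchanged, and is the most robust target for searches. The main remaining task is to measure the response $G$ of a fully nonlinear cascade, which would test passivity directly.

\end{document}
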